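\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Entrywise preservers away from the origin]{On Loewner's problem for entrywise\\ positivity preservers away from the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
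Loewner asked which functions, applied entrywise, preserve positive semidefiniteness of the $N\times N$ matrices with entries in a given interval $(a,b)$, $a\geqslant 0$. For $a=0$, Bouthat and Guillot recently answered this by pointwise differential inequalities, building on work of Khare and Tao. Their method needs the interval to reach the origin.

We solve Loewner's problem for $N=3$ on every interval, with no regularity assumption. The answer consists of a new differential inequality of order four and an inequality comparing the function at two different points. The second condition cannot be dropped. In fact, for every odd $N\geqslant3$ we give an explicit function that preserves positivity near each point of an interval but not on the interval. So in these dimensions, unlike matrix monotonicity, positivity preservation has no local characterization.

Finally, for all $N$ and $0<a<b<\infty$, we show that the $k$th derivative of every smooth preserver in dimension $N$ is a preserver in dimension $n$ if and only if $N\geqslant(k+1)n$. When $a=0$ it is enough that $N\geqslant k+n$.
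\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

\subsection{Notation and prior results}

Let $I\subset(0,\infty)$ be an interval, and let $\bp_N(I)$ be the set of positive semidefinite $N\times N$ matrices with entries in $I$. We call $f:I\to\R$ an \emph{$N$-preserver on $I$} if $f[A]\coloneqq(f(a_{ij}))$ is positive semidefinite for every $A=(a_{ij})\in\bp_N(I)$.

By the Schur product theorem, a power series with non-negative coefficients is an $N$-preserver for all $N$. Converses to this go back to Schoenberg \cite{Schoenberg} and Rudin \cite{Rudin}. The problem in a single dimension was posed by Loewner in a letter of 1967; see \cite{Khare} for the history.

\begin{question}[Loewner]\label{Q}
Given $N$ and $0\leqslant a<b\leqslant\infty$, which functions are $N$-preservers on $(a,b)$?
\end{question}

For $N=2$ the answer is due to Vasudeva \cite{Vasudeva}, whose argument works on any interval: $f$ must be non-negative, non-decreasing and multiplicatively convex. For larger $N$, attention has centred on $a=0$. Loewner and Horn \cite{Horn} showed that a smooth $N$-preserver has $f,f',\dots,f^{(N-1)}\geqslant0$. FitzGerald and Horn \cite{FH} showed that for $N\geqslant2$, the power $x^\alpha$ is an $N$-preserver on $(0,\infty)$ exactly when $\alpha$ is a non-negative integer or $\alpha\geqslant N-2$. Belton, Guillot, Khare and Putinar \cite{BGKP} and Khare and Tao \cite{KT} found sharp thresholds for a negative coefficient, and \cite{KT} determined all possible sign patterns.

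The case $a=0$ has now been settled. Write
\[
\E\coloneqq x\frac{d}{dx},\qquad H_n(f;x)\coloneqq\big(\E^{i+j}f(x)\big)_{i,j=0}^{n-1}.
\]

\begin{theorem}[Bouthat--Guillot \cite{BG}]\label{TBG}
A smooth function $f$ is an $N$-preserver on $(0,b)$ if and only if $f,f',\dots,f^{(N-1)}\geqslant0$ and $H_N(f;x)\succeq0$ on $(0,b)$. In that case, if $N\geqslant 2$, then $f'$ is an $(N-1)$-preserver on $(0,b)$.
\end{theorem}

They also remove the smoothness assumption. Their proof uses $a=0$ twice. The passage from $f$ to $f'$ is an integration from the origin. The passage back is the extension principle of \cite{KT}, which compares $A$ with a rank one matrix whose entries may be much smaller than those of $A$. Neither step is available when $a>0$, and to our knowledge Question~\ref{Q} has been open there for every $N\geqslant3$.

One might still expect an answer of the same kind. Matrix monotonicity of order $N$, the counterpart of Question~\ref{Q} for the usual functional calculus, is characterized on every interval by pointwise differential inequalities \cite{Donoghue,Heinavaara}, and this parallel is noted in \cite{BG}. We will see that the entrywise problem behaves differently.

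\subsection{New results 1: Dimension three}

A \emph{test quartic} is a polynomial of the form
\begin{equation}\label{Equartic}
Q(z)=(r^2z^2+\kappa_1z+\kappa_0)^2+z(2rsz+\kappa_2)^2+2s^4z(z-1)
\end{equation}
with $r,s,\kappa_0,\kappa_1,\kappa_2\in\R$. For $u<v$, put $\omega=\sqrt{v/u-1}$ and
\[
B_f(u,v)\coloneqq
\begin{pmatrix}
f(u)&f(u)&\E f(u)&\omega\,\E f(u)\\
f(u)&f(v)&\E f(v)&0\\
\E f(u)&\E f(v)&\E^2f(v)&0\\
\omega\,\E f(u)&0&0&\E f(v)
\end{pmatrix}.
\]
Our first theorem answers Question~\ref{Q} for $N=3$.

\begin{theorem}\label{Tthree}
Let $0\leqslant a<b\leqslant\infty$. A function $f:(a,b)\to\R$ is a $3$-preserver on $(a,b)$ if and only if it is of class $C^2$ and satisfies:
\begin{enumerate}
\item[(L)] $Q(\E)f\geqslant0$ on $(a,b)$, in the sense of distributions, for every test quartic $Q$;
\item[(B)] $B_f(u,v)\succeq0$ whenever $a<u<v<b$.
\end{enumerate}
If $a>0$ and $f\in C^4([a,b))$, then \textup{(B)} may be replaced by the boundary condition that $B_f(a,v)\succeq0$ for $a<v<b$.
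\end{theorem}

In the non-degenerate case the parameters can be eliminated. Suppose that $f\in C^4$ and that $f$, $f'$ and $\det H_2(f;\cdot)$ are positive. Set
\[
D_0\coloneqq\frac{\det H_3(f;\cdot)}{\det H_2(f;\cdot)},\qquad
D_1\coloneqq\E^3f-\frac{(\E^2f)^2}{\E f},\qquad
D_2\coloneqq x^2f'',\qquad \ell\coloneqq\frac{\E f}{f}.
\]
The minimum of $Q(\E)f$ over the $\kappa_i$ is $r^4D_0+4r^2s^2D_1+2s^4D_2$. So (L) says that
\begin{equation}\label{EL}
D_0\geqslant0,\qquad D_2\geqslant0,\qquad D_1\geqslant-\sqrt{D_0D_2/2}.
\end{equation}
By a Schur complement, (B) says that
\begin{equation}\label{EB}
\frac{f(v)}{f(u)}-1\ \geqslant\ \frac{\ell(u)^2}{\ell(v)}\Big(\frac vu-1\Big)+\frac{(\ell(v)-\ell(u))^2}{v\,\ell'(v)},\qquad u<v.
\end{equation}
The first two inequalities in \eqref{EL} are those of Theorem~\ref{TBG}. The third one and \eqref{EB} are the new constraints.

\subsection{New results 2: Higher dimensions}

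Condition (B) involves two points at once. Our second theorem shows that this is unavoidable, and not only for $N=3$.

\begin{theorem}\label{Tnonlocal}
Let $N\geqslant3$ be odd and $n=N-1$. There exists $\theta_N\in(n-\frac12,n)$ such that for every $\theta\in(n-\frac12,\theta_N)$ and all sufficiently small $\delta>0$, the function
\begin{equation}\label{Eexample}
f(x)=x^n+x^{n+1}+\dots+x^{2n}+\delta(x-1)^\theta
\end{equation}
is an $N$-preserver on a neighbourhood of each point of $(1,\infty)$, but is not an $N$-preserver on $(1,b)$ for any $b>1$. One may take $\theta_3=(1+\sqrt5)/2$.
\end{theorem}

Rescaling gives such a function on every interval $(a,b)$ with $a>0$. Covering a compact interval on which $f$ fails by a finite chain of intervals on which it succeeds, we obtain:

\begin{corollary}
For every odd $N\geqslant3$, there is a real analytic function that is an $N$-preserver on each of two overlapping open intervals but not on their union. In particular, no condition on the germs of $f$ characterizes the $N$-preservers on all intervals.
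\end{corollary}

Our third theorem holds in every dimension. It determines exactly how much of the last assertion of Theorem~\ref{TBG} survives away from the origin.

\begin{theorem}\label{Tderiv}
Let $0<a<b<\infty$, and let $N,n\geqslant1$ and $k\geqslant0$ be integers. The following are equivalent.
\begin{enumerate}
\item For every smooth $N$-preserver $f$ on $(a,b)$, the derivative $f^{(k)}$ is an $n$-preserver on $(a,b)$.
\item For every polynomial $N$-preserver $f$ on $(a,b)$, one has $H_n(f^{(k)};x)\succeq0$ on $(a,b)$.
\item $N\geqslant(k+1)n$.
\end{enumerate}
\end{theorem}

The implication $(3)\Rightarrow(1)$ is a block version of the Horn--Loewner argument; see Hiai \cite{Hiai} for block arguments of this kind. What is new is that the bound is optimal. As a consequence, Question~\ref{Q} cannot be reduced to the case $a=0$ by extending $f$, for any $N\geqslant3$:

\begin{corollary}\label{Cextend}
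Let $0<a<b<\infty$ and $N<\lfloor(n+1)^2/4\rfloor$. Then some polynomial $N$-preserver on $(a,b)$ is not the restriction of any $n$-preserver on $(0,b)$. This applies when $n=N\geqslant3$, and whenever $n>2\sqrt N$.
\end{corollary}

We do not obtain a characterization for $N\geqslant4$ and $a>0$, and we leave open whether locality fails for even $N\geqslant4$.

We now outline the proofs. Throughout, $A$ is regarded as the Gram matrix of vectors $\bx_1,\dots,\bx_N$. For Theorem~\ref{Tthree} we take a configuration that minimizes the quadratic form of $f[A]$, and move its vectors along curves on which the inner product is a Hankel kernel. On such curves (L) becomes a convexity statement. The difficulty is that these curves can leave the interval, and (B) accounts for the one configuration that cannot be moved. For the other two theorems we let the vectors coalesce. The limits are distributions whose rank is at most $N$, and a lower bound for the rank leaves very few of them to examine.

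\section{Preliminaries on exponential curves}

We first show where the test quartics come from.

\begin{lemma}\label{Lquartic}
Let $f$ be $C^4$ near $x>0$, let $\bx(t)$ be a smooth plane curve with $|\bx(0)|^2=x$, and let $T=\partial^2+c_1\partial+c_0$. Then
\[
T_tT_{t'}\,f(\ip{\bx(t)}{\bx(t')})\big|_{t=t'=0}=Q(\E)f(x)
\]
for a test quartic $Q$ that depends only on the curve and on $T$. Every test quartic arises in this way with $c_1=0$.
\end{lemma}

\begin{proof}
After a rotation, $\bx(t)=\sqrt x\,\lambda(t)(1,\eta(t))$ with $\lambda(0)=1$ and $\eta(0)=0$. Both sides are linear in the $4$-jet of $f$ at $x$, so it suffices to treat the powers $f(y)=y^z$. By the binomial series, the left side is then $x^z\sum_k\binom zk\big(T(\lambda^z\eta^k)(0)\big)^2$. Put $r=\lambda'(0)$ and $s=\eta'(0)$. At $t=0$ we have
\begin{gather*}
T(\lambda^z)=r^2z^2+(\lambda''(0)-r^2+c_1r)z+c_0,\\
T(\lambda^z\eta)=2rsz+\eta''(0)+c_1s,\qquad T(\lambda^z\eta^2)=2s^2,
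\end{gather*}
and the terms with $k\geqslant3$ vanish. This gives \eqref{Equartic}. The numbers $r$, $s$, $c_0$, $\lambda''(0)$, $\eta''(0)$ are arbitrary, which gives the last claim.
\end{proof}

An \emph{exponential curve} is a curve $\bx(t)=\rho_1^t\bb_1+\rho_2^t\bb_2$ with $\rho_1,\rho_2>0$ and $\bb_1\perp\bb_2$. It satisfies
\[
\ip{\bx(t)}{\bx(t')}=h(t+t'),\qquad h(t)=A_1\rho_1^t+A_2\rho_2^t,\quad A_i=|\bb_i|^2\geqslant0.
\]
We call a non-constant function $h$ of this form a \emph{profile}. Profiles are strictly convex.

\begin{lemma}[Interpolation by exponential curves]\label{Linterp}
\hfill
\begin{enumerate}
\item[(i)] Let $\bx_1,\bx_3$ be linearly independent and $\bx_2=\alpha\bx_1+\beta\bx_3$ with $\alpha,\beta>0$. Suppose $0<\ip{\bx_1}{\bx_2}<\ip{\bx_1}{\bx_3}<\ip{\bx_2}{\bx_3}$. Then there are an exponential curve and $\tau\in(0,1)$ with $\bx(0)=\bx_1$, $\bx(\tau)=\bx_2$, $\bx(1)=\bx_3$.
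\item[(ii)] Let $\bx_1,\bx_2$ be linearly independent, with $\ip{\bx_1}{\bx_2}>0$ and $|\bx_1|<|\bx_2|$. Let $\be=\beta\bx_2-\alpha\bx_1$ with $\alpha,\beta>0$, and suppose $\ip\be{\bx_1}>0$. Then there is an exponential curve with $\bx(0)=\bx_1$, $\bx(1)=\bx_2$, and $\bx'(1)$ a positive multiple of $\be$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the orthonormal frames of the plane in which every $\bx_j=(\xi_j,\eta_j)$ has positive coordinates and $\eta_j/\xi_j$ increases with $j$. These frames form an open arc. At its first end, the first axis approaches the direction of $\bx_1$. At its second end, the second axis approaches the direction of the last $\bx_j$.

(i) Put $D=\log(\xi_2/\xi_1)\log(\eta_3/\eta_1)-\log(\xi_3/\xi_1)\log(\eta_2/\eta_1)$. At the first end, $D=|\log\eta_1|\log(\xi_2/\xi_3)+O(1)\to-\infty$, because $\ip{\bx_1}{\bx_2}<\ip{\bx_1}{\bx_3}$. At the second end, $D=|\log\xi_3|\log(\eta_2/\eta_1)+O(1)\to+\infty$, because $\ip{\bx_1}{\bx_3}<\ip{\bx_2}{\bx_3}$. So in some frame the three points $(\log\xi_j,\log\eta_j)$ are collinear, necessarily in this order. Take $\bx(t)=(\xi_1^{1-t}\xi_3^t,\eta_1^{1-t}\eta_3^t)$.

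(ii) In each frame take $\bx(t)=(\xi_1^{1-t}\xi_2^t,\eta_1^{1-t}\eta_2^t)$, so that
\[
\bx'(1)=(\xi_2\log(\xi_2/\xi_1),\ \eta_2\log(\eta_2/\eta_1)).
\]
The second coordinate is always positive, and at both ends of the arc the direction of $\bx'(1)$ tends to that of the second axis. Hence the oriented angle from $\bx_1$ to $\bx'(1)$ takes every value strictly between $\angle(\bx_1,\bx_2)$ and $\pi/2$. The angle from $\bx_1$ to $\be$ is one of these values.
\end{proof}

The last lemma of this section is a special case of Karlin's differential criterion for total positivity \cite[Chapter 2]{Karlin}. We include the short proof.

\begin{lemma}\label{Lconvex}
Let $G\in C^4([t_1,t_3])$, with $(G^{(i+j)})_{i,j=0}^2$ positive definite throughout. Let $\Lambda$ be a functional of one of the forms
\[
\Lambda g=g(t_1)+c\,g(t_2)+c'g(t_3),\qquad \Lambda g=g(t_1)+c\,g(t_3)+c'g'(t_3),
\]
where $t_1<t_2<t_3$. If $\Lambda G=\Lambda G'=0$, then $\Lambda G''>0$.
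\end{lemma}

\begin{proof}
Put $y=G'/G$ and $z=G''/G$. The Wronskians of $(1,y)$ and $(1,y,z)$ are leading minors of $(G^{(i+j)})$ divided by powers of $G$, hence are positive. So $y'>0$, and $z$ is a strictly convex function of $y$. Let $L(y)$ be the affine function that agrees with $z$ at $t_2$ and $t_3$, or in the second case is tangent to $z$ at $t_3$. Then $\Lambda G''=\Lambda\big(G\cdot(z-L(y))\big)$, which is the value of $G\cdot(z-L(y))$ at $t_1$. This is positive.
\end{proof}

\section{Dimension three: a variational argument}

In this section we prove Theorem~\ref{Tthree}. Almost all of the work goes into the following statement.

\begin{proposition}\label{Pcompact}
Let $0<m<M<\infty$ and $f\in C^4([m,M])$. Suppose that $Q(\E)f\geqslant0$ for every test quartic $Q$, and that $B_f(m,v)\succeq0$ for $m<v\leqslant M$. Then $f$ is a $3$-preserver on $[m,M]$.
\end{proposition}

\subsection{Necessity, and reduction to compact intervals}

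Let $\bx_1,\bx_2,\be$ be vectors and $c\in\R$. Write $p=|\bx_1|^2$, $u=\ip{\bx_1}{\bx_2}$ and $v=|\bx_2|^2$. Apply the functional $\psi\mapsto\psi(\bx_1)+c\psi(\bx_2)+\partial_\be\psi(\bx_2)$ in both variables of the kernel $f(\ip\bx\by)$. The result is
\begin{equation}\label{EJ}
\begin{aligned}
J\coloneqq{}&f(p)+2cf(u)+2f'(u)\ip{\bx_1}\be\\
&+c^2f(v)+2cf'(v)\ip{\bx_2}\be+f'(v)|\be|^2+f''(v)\ip{\bx_2}\be^2.
\end{aligned}
\end{equation}
Decompose $\bx_1=(u/v)\bx_2+\by$, so that $\by\perp\bx_2$ and $|\by|^2=p-u^2/v$. If $p=u<v$ and $\be=\kappa\bx_2+\kappa'\sqrt v\,\by/|\by|$, then
\begin{equation}\label{EJB}
J=(1,c,\kappa,\kappa')\,B_f(u,v)\,(1,c,\kappa,\kappa')^T.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Tthree}, assuming Proposition~\ref{Pcompact}]
The functionals in Lemma~\ref{Lquartic} and in \eqref{EJ} are limits of linear combinations of three point evaluations. So a $3$-preserver of class $C^4$ satisfies (L), and by \eqref{EJB} it satisfies (B).

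Now let $f$ be an arbitrary $3$-preserver. It is a $2$-preserver, hence non-negative and non-decreasing, with $f(\sqrt{xy})^2\leqslant f(x)f(y)$. Thus $f(e^t)$ is monotone and midpoint convex, and so is continuous. Let $f_\varepsilon(x)=\int f(e^tx)\chi_\varepsilon(t)\,dt$, where $\chi_\varepsilon$ is a standard mollifier. On each compact subinterval, $f_\varepsilon$ is a smooth $3$-preserver for small $\varepsilon$. Letting $\varepsilon\to0$ gives (L) for $f$. The case $Q=z^4$ shows that $\E^2f$ is a convex function of $\log x$, so $f\in C^2$. Then $f_\varepsilon\to f$ locally in $C^2$, which gives (B).

Conversely, (L) and (B) are preserved under dilations and positive combinations, so they pass from $f$ to $f_\varepsilon$. By Proposition~\ref{Pcompact}, $f_\varepsilon$ is a $3$-preserver on any given compact subinterval, and hence so is $f$.

For the last assertion, $B_f(a,v)\succeq0$ is necessary by continuity. Together with (L) it is sufficient, by Proposition~\ref{Pcompact} with $m=a$.
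\end{proof}

We turn to Proposition~\ref{Pcompact}. The function $1+x+x^2$ is a $3$-preserver on $(0,\infty)$, so it satisfies the hypotheses. It therefore suffices to treat $f+\varepsilon(1+x+x^2)$ for $\varepsilon>0$. We rename this function $f$, and extend it to a $C^4$ function near $[m,M]$. The test quartics $(\kappa_1z+\kappa_0)^2$, $z$ and $2z(z-1)$ show that on $[m,M]$,
\begin{equation}\label{Estrict}
f,f',f''>0,\qquad H_2(f;\cdot)\succ0,\qquad\text{hence}\qquad \ell'>0,
\end{equation}
where $\ell=\E f/f$. Moreover, for every profile $h$,
\begin{equation}\label{Eprofile}
\big((f\circ h)^{(i+j)}(t)\big)_{i,j=0}^2\succ0\qquad\text{whenever }h(t)\in[m,M].
\end{equation}
Indeed, for the original $f$ this matrix is positive semidefinite, by Lemma~\ref{Lquartic} applied to an exponential curve. The added term $1+h+h^2$ is a positive combination of at least three distinct exponentials, so it contributes a positive definite matrix.

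\subsection{The case of two coalescing vectors}

\begin{lemma}\label{Ljet}
Let $\bx_1,\bx_2,\be\in\R^3$ and $c\in\R$, with $p,u,v\in[m,M]$ and $u\leqslant v$. Then $J\geqslant0$.
\end{lemma}

\begin{proof}
By \eqref{Estrict}, the second line of \eqref{EJ} is uniformly positive definite in $(c,\be)$. So $J$ attains its minimum over all the allowed data. Suppose that the minimum is negative, and fix a minimizer. Put
\[
\varphi(\bx)=f(\ip\bx{\bx_1})+cf(\ip\bx{\bx_2})+f'(\ip\bx{\bx_2})\ip\bx\be.
\]
Minimality in $c$ and $\be$ says that $\varphi(\bx_2)=0$ and $\nabla\varphi(\bx_2)=0$. The gradient of $J$ in $\bx_2$ is then $2\nabla^2\varphi(\bx_2)\be$. Solving the two equations gives
\[
\be=\kappa\bx_2-\frac{f'(u)}{f'(v)}\,\by,\qquad \kappa=\frac{f(u)}{f(v)}\cdot\frac{\ell(v)-\ell(u)}{v\ell'(v)},
\]
and
\begin{equation}\label{EJmin}
J=f(p)-\frac{f(u)^2}{f(v)}\Big(1+\frac{(\ell(v)-\ell(u))^2}{v\ell'(v)}\Big)-\frac{f'(u)^2}{f'(v)}\Big(p-\frac{u^2}v\Big).
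\end{equation}

If $u=v$, then \eqref{EJmin} is non-negative by the convexity of $f$. So $u<v$ and $\kappa>0$. Suppose $p\geqslant u$. Then $p>u^2/v$, and \eqref{EJmin} has positive derivative in $p$. Minimality forces $p=m$, so $p=u=m$. But then $J\geqslant0$ by \eqref{EJB} and the boundary condition. Therefore
\[
m\leqslant p<u<v\leqslant M.
\]

We claim that there is an exponential curve with $\bx(0)=\bx_1$, $\bx(1)=\bx_2$ and $\be=c'\bx'(1)$, $c'>0$. If $\by=0$, take $\bx(t)=(v/u)^t\bx_1$. Otherwise, rotate $\bx_2$ with initial velocity $\by$. This fixes $p$ and $v$ and increases $u$, so it respects the constraints. By minimality,
\[
0\leqslant\ip{\nabla^2\varphi(\bx_2)\be}{\by}=|\by|^2\Big(f''(u)\ip{\bx_1}\be-\kappa vf''(v)\frac{f'(u)}{f'(v)}\Big).
\]
Hence $\ip{\bx_1}\be>0$, and Lemma~\ref{Linterp}(ii) gives the claim.

The profile $h$ of this curve takes the values $p<u<v$ at $0,1,2$. Being convex, it maps $[1,2]$ onto $[u,v]$. With $G=f\circ h$ we have
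\[
\varphi(\bx(t))=G(t)+c\,G(t+1)+c'G'(t+1).
\]
This function and its derivative vanish at $t=1$. By \eqref{Eprofile} and Lemma~\ref{Lconvex}, its second derivative there is positive. Since $\nabla\varphi(\bx_2)=0$, this means that $\ip{\nabla^2\varphi(\bx_2)\be}\be>0$. So moving $\bx_2$ slightly in the direction $-\be$ decreases $J$. This motion decreases $v$, so it respects the constraints, and we have a contradiction.
\end{proof}

\subsection{From coalescing vectors to all matrices}

\begin{proof}[Proof of Proposition~\ref{Pcompact}]
For $\bx_1,\bx_2,\bx_3\in\R^3$, write $a_{ij}=\ip{\bx_i}{\bx_j}$, and let $f_{ij},f'_{ij},\ell_{ij}$ be the values of $f,f',\ell$ at $a_{ij}$. Put $F=\sum_{i,j}c_ic_jf_{ij}$. By \eqref{Estrict}, $f_{ij}^2\leqslant f_{ii}f_{jj}$, with equality only if $\bx_i=\bx_j$. So if $F<0$, then the vectors are distinct and the $c_i$ are non-zero and not all of one sign.

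Suppose the proposition fails. After relabelling and rescaling, $F$ takes a negative value on the set
\begin{equation}\label{Eset}
a_{ij}\in[m,M],\qquad a_{12}\leqslant a_{23},\qquad c_1=1,\qquad c_2\leqslant0\leqslant c_3.
\end{equation}

\emph{Step 1: the infimum of $F$ on \eqref{Eset} is attained.} Take a minimizing sequence along which the $\bx_i$ converge. If $\bx_2$ and $\bx_3$ have different limits, then $(f_{ij})_{i,j=2,3}$ is uniformly positive definite. Hence $c_2,c_3$ are bounded, and we are done.

Otherwise, we may assume that the direction of $\bx_3-\bx_2$ converges. Express the quadratic form in terms of three functionals: evaluation at $\bx_1$, evaluation at $\bx_2$, and the difference quotient between $\bx_2$ and $\bx_3$. Its matrix in this basis converges. The limit is positive semidefinite by Lemma~\ref{Ljet}, and its lower $2\times2$ block is positive definite. So the coefficients in this basis are bounded and $\liminf F\geqslant0$, which is absurd.

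Fix a minimizer, and put $\varphi(\bx)=\sum_jc_jf(\ip\bx{\bx_j})$. The gradient of $F$ in $\bx_i$ is $2c_i\nabla\varphi(\bx_i)$. Since $c_2<0<c_3$, minimality in $c_2$ and $c_3$ gives
\begin{equation}\label{Ezero}
\varphi(\bx_2)=\varphi(\bx_3)=0.
\end{equation}

\emph{Step 2: the shape of the minimizer.} Suppose first that $a_{12}=a_{23}=y$. If $\ell(y)\geqslant1$, let $g(x)=f(y)(x/y)^{\ell(y)}$. If $\ell(y)<1$, let $g$ be the tangent line to $f$ at $y$, which has positive coefficients. In both cases $g$ is a $3$-preserver (by \cite{FH} in the first), and $g\leqslant f$ with equality at $y$, by \eqref{Estrict}. Hence $F\geqslant\sum c_ic_jg(a_{ij})\geqslant0$, a contradiction. So $a_{12}<a_{23}$.

By \eqref{Ezero},
\begin{gather*}
\ip{\nabla\varphi(\bx_2)}{\bx_2}=f_{12}(\ell_{12}-\ell_{22})+c_3f_{23}(\ell_{23}-\ell_{22}),\\
f_{12}f_{23}-f_{13}f_{22}=c_3(f_{22}f_{33}-f_{23}^2)>0.
\end{gather*}
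If $a_{22}\leqslant a_{12}$, the first identity shows that lengthening $\bx_2$ decreases $F$. This is allowed, because $a_{22}<M$ and so all $a_{2j}<M$. If $a_{22}\geqslant a_{23}$, then shortening $\bx_2$ decreases $F$. This is also allowed, because the second identity gives $a_{12}>a_{13}\geqslant m$. So $a_{12}<a_{22}<a_{23}$, and then $a_{23}<a_{33}$ by Cauchy--Schwarz.

The only constraint on $\bx_2$ that can now be active is $a_{12}\geqslant m$. Hence
\begin{equation}\label{Elambda}
\nabla\varphi(\bx_2)=-\lambda\bx_1\qquad\text{for some }\lambda\geqslant0.
\end{equation}
Written out, this says that
\begin{equation}\label{Ealpha}
\bx_2=\alpha\bx_1+\beta\bx_3,\qquad\alpha=\frac{f'_{12}+\lambda}{|c_2|f'_{22}}>0,\qquad\beta=\frac{c_3f'_{23}}{|c_2|f'_{22}}>0.
\end{equation}
It follows that $a_{12}a_{23}-a_{13}a_{22}=\alpha\beta(a_{11}a_{33}-a_{13}^2)\geqslant0$, so $a_{13}<a_{23}$.

We also have $a_{12}<a_{13}$. This is clear if $\bx_1$ and $\bx_3$ are parallel. If not, rotate $\bx_3$ with an initial velocity $\bz\perp\bx_3$ such that $\ip\bz{\bx_1}>0$. This increases $a_{13}$ and $a_{23}$, so it is allowed. Hence $0\leqslant\ip{\nabla\varphi(\bx_3)}\bz=(f'_{13}+c_2\alpha f'_{23})\ip\bz{\bx_1}$. By \eqref{Ealpha}, $f'_{13}\geqslant f'_{12}f'_{23}/f'_{22}>f'_{12}$, as required. In summary,
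\begin{equation}\label{Eorder}
m\leqslant a_{12}<a_{13},\,a_{22}<a_{23}<a_{33}\leqslant M,
\end{equation}
meaning that both $a_{13}$ and $a_{22}$ lie strictly between $a_{12}$ and $a_{23}$.

\emph{Step 3: admissible arcs.} From now on $u,w,v$ denote the linear forms
\[
u=\ip\cdot{\bx_1},\qquad w=\ip\cdot{\bx_2}=\alpha u+\beta v,\qquad v=\ip\cdot{\bx_3},
\]
and we set
\[
R\coloneqq\frac{f(u)+c_3f(v)}{f(w)}.
\]
Thus $\varphi=f(w)(R+c_2)$, and $R(\bx_2)=R(\bx_3)=|c_2|$. Call a path $\gamma(t)$, $t_0\leqslant t\leqslant t_1$, \emph{admissible} if along it
\[
(u,w,v)=(h(t),h(t+\tau),h(t+1)),
\]
where $0<\tau<1$ and $h$ is a profile that maps $[t_0,t_1+1]$ into $[m,M]$. Apply Lemma~\ref{Lconvex} to $G=f\circ h$ and $\Lambda g=g(t)-R(\gamma(t))g(t+\tau)+c_3g(t+1)$. This shows that on an admissible path,
\begin{equation}\label{Ecrit}
(R\circ\gamma)'(t)=0\quad\Longrightarrow\quad(R\circ\gamma)''(t)>0.
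\end{equation}

Suppose that $\gamma(t_1)=\bx_3$. Then $h'(t_1+1)>0$ by \eqref{Eorder} and convexity. So moving $\bx_3$ backwards along $\gamma$ decreases $a_{33}$, and by \eqref{Eorder} this is allowed. Minimality gives $(R\circ\gamma)'(t_1)\leqslant0$. With \eqref{Ecrit}, we conclude:
\begin{equation}\label{Estar}
\text{if $\gamma$ is admissible and $\gamma(t_1)=\bx_3$, then $(R\circ\gamma)'<0$ on $[t_0,t_1)$.}
\end{equation}
In particular, \emph{no admissible path leads from $\bx_2$ to $\bx_3$}.

On the other hand, some exponential curve passes through $\bx_1,\bx_2,\bx_3$ at times $0<\tau_0<1$. This follows from Lemma~\ref{Linterp}(i) and \eqref{Eorder}, or is obvious if the vectors are parallel. Let $h_0$ be its profile. If $h_0'(\tau_0)\geqslant0$, then $h_0$ maps $[\tau_0,2]$ onto $[a_{12},a_{33}]$, and the part of the curve from $\bx_2$ to $\bx_3$ is admissible. So $h_0'(\tau_0)<0$.

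Since $h_0(\tau_0)=a_{12}<a_{13}=h_0(1)$, the profile $h_0$ has a minimum in $(\tau_0,1)$, of value less than $a_{12}$. Hence $A_1,A_2>0$, and we may assume $\rho_1<1<\rho_2$. In particular $\bx_1,\bx_3$ span a plane, on which we use $(u,v)$ as coordinates. By \eqref{Ealpha}, both $\rho_i$ solve $\rho^{\tau_0}=\alpha+\beta\rho$. By concavity, $\alpha+\beta<1$. The remaining two steps exclude this case.

\emph{Step 4: the segment $u=a_{12}$.} For $0<\tau<1$, the equation $\rho^\tau=\alpha+\beta\rho$ has exactly two positive roots $\rho_-<1<\rho_+$, and they depend continuously on $\tau$. As $\tau\to1$ we have $\rho_-\to\alpha/(1-\beta)<1$ and $\rho_+\to\infty$. For a point $\bx$ of the plane with $0<u<w<v$, define
\[
h_{\bx,\tau}(t)=A_-\rho_-^t+A_+\rho_+^t,\qquad A_-=\frac{\rho_+u-v}{\rho_+-\rho_-},\quad A_+=\frac{v-\rho_-u}{\rho_+-\rho_-}>0.
\]
This function satisfies $h(t+\tau)=\alpha h(t)+\beta h(t+1)$, and takes the values $u,w,v$ at $0,\tau,1$. So it defines a path through $\bx$ of the form considered in Step 3. The coefficient $A_-$ has the sign of $\tau-\tau_\bx$, where $\tau_\bx=\log(w/u)/\log(v/u)\in(0,1)$. Thus $h_{\bx,\tau}$ is a profile for $\tau\geqslant\tau_\bx$.

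At $\tau=\tau_\bx$ we have $h_{\bx,\tau}'(0)>0$. As $\tau\to1$ we have $h_{\bx,\tau}'(0)\to u\log(\alpha/(1-\beta))<0$. So $h_{\bx,\tau}'(0)=0$ for some $\tau\in(\tau_\bx,1)$, and this profile maps $[0,1]$ onto $[u,v]$.

Let $S$ be the segment $\{u=a_{12},\ a_{23}\leqslant v\leqslant M\}$. It starts at $\bx_2$, and $u<w<v$ on it. We claim that
\begin{equation}\label{Evertical}
R_v>0\quad\text{on }S\setminus\{\bx_2\}.
\end{equation}
By \eqref{Elambda}, $R_v(\bx_2)=0$. So it suffices to show that $R_{vv}>0$ at each point $\bx\in S$ where $R_v=0$. At such a point $c_3f'(v)=\beta Rf'(w)$, so by \eqref{Ealpha},
\[
f(w)R_u=f'_{12}-\frac\alpha\beta c_3f'(v)\leqslant f'_{12}-\frac\alpha\beta c_3f'_{23}=-\lambda\leqslant0.
\]
Choose $h=h_{\bx,\tau}$ with $h'(0)=0$. Then \eqref{Ecrit} at $t=0$ reads $R_{vv}h'(1)^2+R_uh''(0)>0$. As $h''(0)>0$, this gives $R_{vv}>0$, and \eqref{Evertical} follows.

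\emph{Step 5: sweeping.} Consider the profiles $h_{\bx_3,\tau}$ for $\tau_0\leqslant\tau<1$. The first one is $h_0(\cdot+1)$, so $A_->0$ for all of them. Each has a unique minimum point $\sigma_\tau$ and minimum value $\mu_\tau$, both continuous in $\tau$. We know that $\sigma_{\tau_0}<0$ and $\mu_{\tau_0}<a_{12}$. Also $\sigma_\tau>0$ for $\tau$ near $1$, and $\mu_\tau=a_{13}>a_{12}$ whenever $\sigma_\tau=0$. So there is a first $\tau_1>\tau_0$ with $\mu_{\tau_1}=a_{12}$, and $\sigma_\tau<0$ on $[\tau_0,\tau_1]$.

For $\tau\in[\tau_0,\tau_1]$, let $t_\tau$ be the unique point of $[\sigma_\tau,0)$ at which $h_{\bx_3,\tau}=a_{12}$. It is continuous in $\tau$. The profile increases from $a_{12}$ to $a_{33}$ on $[t_\tau,1]$. So it defines an admissible path $\gamma_\tau$ on $[t_\tau,0]$ that ends at $\bx_3$. This path starts at the point
\[
u=a_{12},\qquad v=V(\tau)\coloneqq h_{\bx_3,\tau}(t_\tau+1).
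\]
By Step 3 that point is never $\bx_2$, so $V(\tau)\neq a_{23}$. Next, $t_{\tau_0}+1$ is the larger solution of $h_0=a_{12}$, while $\tau_0$ is the smaller. As $h_0$ increases on $[1,2]$, we get $V(\tau_0)=h_0(t_{\tau_0}+2)>h_0(\tau_0+1)=a_{23}$. By continuity, $V(\tau_1)>a_{23}$.

Thus $\gamma_{\tau_1}$ starts on $S\setminus\{\bx_2\}$. Since $t_{\tau_1}=\sigma_{\tau_1}$, it starts with $u'=0$ and $v'>0$. By \eqref{Evertical}, the derivative of $R\circ\gamma_{\tau_1}$ is positive there. This contradicts \eqref{Estar}.
\end{proof}

\section{Coalescing configurations: distributions of bounded rank}

We now allow $N$ to be arbitrary. For a compactly supported distribution $\xi$ on $\R^N$, write
\[
\xi[f]\coloneqq(\xi\otimes\xi)\big(f(\ip\bx\by)\big),\qquad\|\xi\|^2\coloneqq\xi[1+x+\dots+x^{N-1}].
\]
If $\xi=\sum_{i=1}^Nc_i\delta_{\bx_i}$ is an \emph{$N$-point functional}, then $\xi[f]=c^Tf[A]c$, where $A$ is the Gram matrix of the $\bx_i$. By the multinomial theorem, $\xi[x^j]$ is a positive combination of the squares of the values of $\xi$ on the monomials of degree $j$.

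The \emph{rank} of $\xi$ is the rank of the bilinear form $(\phi,\psi)\mapsto\xi(\phi\psi)$ on smooth functions. The kernel of this form is an ideal. We denote the quotient algebra by $\mathcal A_\xi$; its dimension is the rank.

\begin{lemma}[Compactness]\label{Lcompact}
Let $\xi_\nu$ be $N$-point functionals with $\|\xi_\nu\|=1$, all of whose inner products lie in a compact interval $I$. Then a subsequence converges to a distribution $\xi$ of rank at most $N$ with $\|\xi\|=1$, supported at limits of the points. Along it, $\xi_\nu[f]\to\xi[f]$ for every $f$ that is smooth near $I$.
\end{lemma}

\begin{proof}
We use Kergin interpolation \cite{Kergin,MM}. A smooth function $\phi$ agrees at $\bx_1,\dots,\bx_N$ with the polynomial
\[
\bx\mapsto\sum_{k=0}^{N-1}\int_{\Sigma_k}D^k\phi(t_1\bx_1+\dots+t_{k+1}\bx_{k+1})(\bx-\bx_1,\dots,\bx-\bx_k)\,dt,
\]
where $\Sigma_k$ is the standard $k$-simplex, of volume $1/k!$. This polynomial has degree less than $N$. So for $N$-point functionals supported in a fixed ball, $|\xi(\phi)|\leqslant C\|\xi\|\,\|\phi\|_{C^{N-1}}$. This gives a convergent subsequence, and the tensor squares converge as well. Having rank at most $N$ is a closed condition.
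\end{proof}

The same estimate shows that every non-zero $N$-point functional has $\|\xi\|>0$.

Near a point of squared length $x>0$ we use, after a rotation, the coordinates
\begin{equation}\label{Ecoords}
\bx=\sqrt x\,e^t(1,w),\qquad t\in\R,\ w\in\R^{N-1}.
\end{equation}
In them the inner product is $xe^{t+t'}(1+\ip w{w'})$. Let $\xi$ be supported at $(t,w)=0$. For a multi-index $\gamma$, put $q_\gamma(z)=\xi(e^{zt}w^\gamma)$, a polynomial in $z$. As in Lemma~\ref{Lquartic}, the binomial series gives
\begin{equation}\label{EP}
\xi[f]=P_\xi(\E)f(x),\qquad P_\xi(z)\coloneqq\sum_\gamma\frac{(z)_{|\gamma|}}{\gamma!}\,q_\gamma(z)^2,
\end{equation}
where $(z)_i=z(z-1)\cdots(z-i+1)$.

We call $\xi$ a \emph{jet} if it is non-zero, is supported at $(t,w)=0$, and has rank at most $N$. Then $\mathcal A_\xi$ is a local algebra of dimension at most $N$, so $\xi$ annihilates all functions that vanish to order $N$. In particular $q_\gamma=0$ for $|\gamma|\geqslant N$, and $\deg q_\gamma<N$.

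\begin{lemma}[Local criterion]\label{Llocal}
Let $f$ be smooth near $x>0$. If $P_\xi(\E)f(x)>0$ for every jet $\xi$, then $f$ is an $N$-preserver on a neighbourhood of $x$.
\end{lemma}

\begin{proof}
If not, there are normalized $N$-point functionals with $\xi_\nu[f]<0$ whose inner products all tend to $x$. Their points coalesce, so Lemma~\ref{Lcompact} yields a jet with $\xi[f]\leqslant0$.
\end{proof}

The next lemma is a form of the standard catalecticant bound; see \cite{IK}.

\begin{lemma}[Rank bound]\label{Lrank}
Let $\xi$ be a jet. Let $i$ be the largest $|\gamma|$ with $q_\gamma\neq0$, and let $l$ be the largest degree of a $q_\gamma$ with $|\gamma|=i$. Then $(i+1)(l+1)\leqslant N$.
\end{lemma}

\begin{proof}
Order the monomials first by degree in $w$, then by degree in $t$, then lexicographically. The largest monomial not annihilated by $\xi$ is $\mu=t^lw^\gamma$ with $|\gamma|=i$. The matrix $\big(\xi(\nu\cdot\mu/\nu')\big)$, indexed by the divisors $\nu,\nu'$ of $\mu$, is triangular with diagonal entries $\xi(\mu)\neq0$. There are $(l+1)\prod_j(\gamma_j+1)\geqslant(l+1)(i+1)$ such divisors.
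\end{proof}

\section{Failure of locality: blowing up the endpoint}

In this section we prove Theorem~\ref{Tnonlocal}. Thus $n=N-1\geqslant2$ is even and $n-\frac12<\theta<n$. We write $g(x)=x^n+\dots+x^{2n}$ and $F(x)=(x-1)^\theta$.

\subsection{Positivity near each point}

As $x\to1^+$, the relevant jets turn out to be those in the following lemma.

\begin{lemma}\label{Lmodel}
Let $\xi$ be a jet that annihilates every monomial $t^lw^\gamma$ with $2l+|\gamma|<n$. Then
\[
\Phi(\xi)\coloneqq(\xi\otimes\xi)\big(1+t+t'+\ip w{w'}\big)^\theta>0.
\]
\end{lemma}

\begin{proof}
Let $i,l$ be as in Lemma~\ref{Lrank}. Then $il+i+l\leqslant n\leqslant2l+i$. If $i\geqslant1$ and $l\geqslant1$, this forces $i=1$ and $n=2l+1$, which is impossible as $n$ is even. So either $i=0$, or $i=n$ and $l=0$.

If $i=0$, then $\xi$ is the operator $\partial_t^{n/2}q(\partial_t)$ evaluated at the origin, for some polynomial $q\neq0$. The $n$th derivative of $y^\theta$ is a positive multiple of $\int_0^\infty e^{-\lambda y}\lambda^{n-\theta-1}d\lambda$. Hence $\Phi(\xi)$ is a positive multiple of $\int_0^\infty q(-\lambda)^2e^{-\lambda}\lambda^{n-\theta-1}d\lambda>0$.

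If $i=n$, choose a linear form $s$ in $w$ with $\xi(s^n)\neq0$. Since $\xi(s^j)=0$ for $j\neq n$, the powers $1,s,\dots,s^n$ are independent in $\mathcal A_\xi$. So $\mathcal A_\xi=\R[s]/(s^{n+1})$, and up to a non-zero factor $\xi$ extracts the coefficient of $s^n$. In $\mathcal A_\xi$, the coordinates $t,w_j$ are polynomials in $s$ with no constant term. By hypothesis $\xi(w_js^k)=0$ for $k\leqslant n-2$, and $\xi(ts^k)=0$ for $k\leqslant n-3$. So each $w_j$ is a scalar multiple of $s$, and $t=\beta s+\kappa s^2$ for some reals $\beta,\kappa$. Therefore $\Phi(\xi)$ is a positive multiple of $\Psi(y^\theta)$, where
\[
\Psi(\phi)\coloneqq[s^ns'^n]\,\phi(1+K),\qquad K=\beta(s+s')+\kappa(s^2+s'^2)+\zeta ss',\quad\zeta>0.
\]
Since $K^k$ has degree at most $2k$, the number $\Psi(\phi)$ is a linear combination of $\phi^{(n)}(1),\dots,\phi^{(2n)}(1)$.

We first evaluate $\Psi$ on $\phi_r(y)=(y+r)^{n-1/2}$, for $r>0$. Completing the square, write $1+r+K=L^2+W$, where $L$ is affine with $L(0)=\sqrt{1+r}$, and
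\[
W=\kappa_r(s^2+s'^2)+\zeta_rss',\qquad\kappa_r=\kappa-\frac{\beta^2}{4(1+r)},\quad\zeta_r=\zeta-\frac{\beta^2}{2(1+r)}.
\]
Expand $(L^2+W)^{n-1/2}=\sum_j\binom{n-1/2}jL^{2n-1-2j}W^j$. The terms with $j<n$ are polynomials of degree less than $2n$. The terms with $j>n$ vanish to order greater than $2n$. Only $j=n$ contributes, and
\[
\Psi(\phi_r)=\binom{n-1/2}n\frac{1}{2\pi\sqrt{1+r}}\int_0^{2\pi}(\zeta_r+2\kappa_r\cos\psi)^n\,d\psi.
\]
This is non-negative because $n$ is even. It is positive unless $\zeta_r=0$, which happens for at most one $r$. Finally, as $n-\frac12<\theta<n$, the $n$th derivative of $y^\theta$ is a positive multiple of the convergent integral $\int_0^\infty\phi_r^{(n)}(y)\,r^{\theta-n-1/2}dr$. Hence $\Psi(y^\theta)>0$.
\end{proof}

\begin{proposition}
For all small $\delta>0$, the function $g+\delta F$ is an $N$-preserver near each point of $(1,\infty)$.
\end{proposition}

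\begin{proof}
We verify the hypothesis of Lemma~\ref{Llocal}. For a jet put $|\xi|^2=\sum\xi(t^lw^\gamma)^2$. In \eqref{EP} we have $|\gamma|\leqslant n$ and $\deg q_\gamma\leqslant n$, so $\sum_{j=n}^{2n}P_\xi(j)$ is a positive definite form in the numbers $\xi(t^lw^\gamma)$. Thus there is $c>0$ with
\begin{equation}\label{Eg}
P_\xi(\E)g(x)\geqslant c\,x^n|\xi|^2\qquad(x\geqslant1).
\end{equation}

We claim that there is $\eta>0$ such that $P_\xi(\E)(g+F)(x)>0$ for all jets $\xi$ and all $x\in(1,1+\eta)$. Suppose instead that this fails for jets $\xi_\nu$ at points $1+\rho_\nu$, with $\rho_\nu\to0^+$. Rescale the coordinates \eqref{Ecoords} by $t=\rho_\nu\tilde t$ and $w=\sqrt{\rho_\nu}\,\tilde w$. Let $\tilde\xi_\nu$ be $\xi_\nu$ in the new coordinates, normalized so that $|\tilde\xi_\nu|=1$. We have
\[
(1+\rho_\nu)e^{t+t'}(1+\ip w{w'})-1=\rho_\nu\big(1+\tilde t+\tilde t'+\ip{\tilde w}{\tilde w'}+O(\rho_\nu)\big),
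\]
where the error refers to each Taylor coefficient. With \eqref{Eg}, this gives
\[
0\geqslant c\sum_{l,\gamma}\rho_\nu^{2l+|\gamma|}\,\tilde\xi_\nu(\tilde t^{\,l}\tilde w^\gamma)^2+\rho_\nu^\theta\big(\Phi(\tilde\xi_\nu)+O(\rho_\nu)\big).
\]
A subsequence of the $\tilde\xi_\nu$ converges to a jet $\xi$. Divide by $\rho_\nu^\theta$. We see that $\Phi(\xi)\leqslant0$, and that $\xi$ annihilates the monomials with $2l+|\gamma|\leqslant n-1$. This contradicts Lemma~\ref{Lmodel}, and proves the claim.

For $0<\delta\leqslant1$, the function $g+\delta F$ is a convex combination of $g$ and $g+F$. So it satisfies the hypothesis of Lemma~\ref{Llocal} on $(1,1+\eta)$. On $[1+\eta,\infty)$ we have $|P_\xi(\E)F(x)|\leqslant Cx^n|\xi|^2$ for some constant $C$. By \eqref{Eg}, the hypothesis holds there too once $\delta<c/C$.
\end{proof}

\subsection{A matrix on which positivity fails}

\begin{proof}[Proof of Theorem~\ref{Tnonlocal}]
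It remains to find violating matrices. For small $\varepsilon>0$, put $s_0=-\varepsilon/2$ and $s_j=j$ for $1\leqslant j\leqslant n$. Let $c_i=\prod_{j\neq i}(s_i-s_j)^{-1}$. These are the weights of an $n$th divided difference, so
\begin{equation}\label{Ekill}
\sum_{i,j}c_ic_j\,\Pi(s_i+s_j)=0\qquad\text{for every polynomial $\Pi$ of degree less than $2n$.}
\end{equation}
Set $K_{ij}=(s_i+s_j)^2-\varepsilon^2\geqslant0$, and consider the odd polynomial
\[
\Pi(\sigma)=\sum_{k=0}^{n-1}\binom{n-1/2}k(-\varepsilon^2)^k\sigma^{2n-1-2k}.
\]
For $(i,j)\neq(0,0)$, the binomial series gives $K_{ij}^{n-1/2}-\Pi(s_i+s_j)=O(\varepsilon^{2n})$. For $(i,j)=(0,0)$ we have $K_{00}=0$, and the difference equals
\[
\Pi(\varepsilon)=(-1)^{n-1}\binom{n-3/2}{n-1}\varepsilon^{2n-1}<0.
\]
As $\varepsilon\to0$, the $c_i$ stay bounded and $|c_0|\to1/n!$. By \eqref{Ekill}, we can therefore fix $\varepsilon$ so that $\sum c_ic_jK_{ij}^{n-1/2}<0$. By continuity there are $\eta>0$ and $\theta_N\in(n-\frac12,n)$ such that
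\begin{equation}\label{Eneg}
\sum_{i,j}c_ic_j(K_{ij}+\eta)^\theta<0\qquad\text{for }n-\tfrac12<\theta<\theta_N.
\end{equation}

For small $\rho>0$, define $A$ by
\[
a_{ij}=\big(1+\rho(\eta-\varepsilon^2)\big)\cosh\big(\sqrt{2\rho}\,(s_i+s_j)\big)=1+\rho(K_{ij}+\eta)+O(\rho^2).
\]
This matrix is positive semidefinite, of rank two, and its entries lie in $(1,b)$ when $\rho$ is small. Taylor's theorem and \eqref{Ekill} give $c^Tg[A]c=O(\rho^n)$. On the other hand, $\rho^{-\theta}c^TF[A]c$ tends to the negative number in \eqref{Eneg}. Since $\theta<n$, we get $c^T(g+\delta F)[A]c<0$ for small $\rho$.

Finally, let $N=3$ and $\frac32<\theta<2$. If $f=g+\delta F$ were a $3$-preserver on $(1,b)$, then by continuity \eqref{EJmin} would be non-negative at $p=u=1$, $v=1+\rho$, for small $\rho$. But up to errors $o(\rho^\theta)$,
\begin{gather*}
f(1)-\frac{f(1)^2}{f(v)}=g'(1)\rho+\delta\rho^\theta,\qquad
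\frac{f'(1)^2}{f'(v)}\Big(1-\frac1v\Big)=g'(1)\rho-\delta\theta\rho^\theta,\\
\frac{f(1)^2}{f(v)}\cdot\frac{(\ell(v)-\ell(1))^2}{v\ell'(v)}=\frac{\delta\theta}{\theta-1}\rho^\theta.
\end{gather*}
So \eqref{EJmin} equals $\delta\,\frac{\theta^2-\theta-1}{\theta-1}\,\rho^\theta+o(\rho^\theta)$, which is negative for $\theta<(1+\sqrt5)/2$.
\end{proof}

\section{Derivatives of preservers: a duality argument}

\begin{proof}[Proof of Theorem~\ref{Tderiv}]
$(3)\Rightarrow(1)$. Let $A\in\bp_n((a,b))$ and $c\in\R^n$. For small $\varepsilon>0$, consider the matrix with entries $a_{ii'}+\varepsilon jj'$, indexed by the pairs $(i,j)$ with $1\leqslant i\leqslant n$ and $0\leqslant j\leqslant k$. It lies in $\bp_{(k+1)n}((a,b))$. Apply $f$, and test on the vector with entries $(-1)^j\binom kjc_i$. By Taylor's theorem the result is $k!\,\varepsilon^kc^Tf^{(k)}[A]c+o(\varepsilon^k)$, so $c^Tf^{(k)}[A]c\geqslant0$.

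$(1)\Rightarrow(2)$. Apply $f^{(k)}$ to the rank one matrices $(xe^{t_i+t_j})$, and let the $t_i$ coalesce at $0$.

$(2)\Rightarrow(3)$. By scaling we may take $a=1$. Suppose that (2) holds and $N<(k+1)n$. Choose distinct integers $z_1,\dots,z_{n-1}\geqslant\max(N,k)$, and put
\[
q(z)=\prod_{j=1}^{n-1}(z-z_j),\qquad P(z)=(z)_k\,q(z)^2,\qquad d=\deg P=k+2n-2.
\]
Let $Z=\{0,\dots,k-1\}\cup\{z_1,\dots,z_{n-1}\}$ be the zero set of $P$. We have $P(\E)f=x^kq(\E+k)^2f^{(k)}$. So (2) and continuity give
\begin{equation}\label{Edual}
P(\E)f(1)\geqslant0\qquad\text{for every polynomial $N$-preserver $f$ on $[1,b]$.}
\end{equation}

Consider the sequences $(\xi[x^j])_{j\geqslant0}$, where $\xi$ is an $N$-point functional with $\|\xi\|=1$ and inner products in $[1,b]$. Let $\mathcal S$ be their closure in the product topology. By Lemma~\ref{Lcompact}, $\mathcal S$ is compact. Each of its elements is a non-negative sequence $p_j=\xi[x^j]$, where $\xi\neq0$ has rank at most $N$ and is supported on finitely many points $\by_i$ with inner products in $[1,b]$.

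\emph{Claim: if $p\in\mathcal S$ vanishes on $Z$, then $p_j/j^d\to\infty$.}

Splitting $\xi$ according to its support shows that $p_j$ is a sum of terms $\ip{\by_i}{\by_{i'}}^j$ times polynomials in $j$. The largest base is $r=\max_i|\by_i|^2$, and only terms with $i=i'$ attain it. By \eqref{EP}, the polynomials in those terms have positive leading coefficients. This proves the claim if $r>1$.

If $r=1$, then all the inner products equal $1$, so the support is a single point. Thus $\xi$ is a jet and $p_j=P_\xi(j)$. We must show that $\deg P_\xi>d$. Suppose not. Each non-zero summand $(z)_iq_\gamma^2/\gamma!$ of \eqref{EP}, where $i=|\gamma|<N$, has positive leading coefficient and is non-negative at the non-negative integers. So it has degree at most $d$ and vanishes on $Z$. Hence $q_\gamma$ vanishes at $z_1,\dots,z_{n-1}$, and also at $i,\dots,k-1$ if $i<k$. It follows that
\[
i+2(n-1)+2\max(k-i,0)\leqslant i+2\deg q_\gamma\leqslant d.
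\]
This forces $i=k$ and $\deg q_\gamma=n-1$. Then Lemma~\ref{Lrank} gives $(k+1)n\leqslant N$, contrary to assumption. The claim is proved.

The sequences $\int_{\mathcal S}p\,d\mu(p)$, for finite positive measures $\mu$, form a convex cone. This cone is closed, because $\mathcal S$ is compact and the mass of $\mu$ is the sum of the first $N$ terms of the sequence. The continuous linear functionals on sequences are given by polynomials. Those that are non-negative on $\mathcal S$ are exactly the polynomial $N$-preservers on $[1,b]$. So by \eqref{Edual} and the Hahn--Banach theorem, there is a measure $\mu\neq0$ with
\[
P(j)=\int_{\mathcal S}p_j\,d\mu(p)\qquad\text{for all }j\geqslant0.
\]
Since $P$ vanishes on $Z$, so does $\mu$-almost every $p$. The claim and Fatou's lemma now give $P(j)/j^d\to\infty$, which is false.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cextend}]
Let $k=\lfloor(n-1)/2\rfloor$, so that $(k+1)(n-k)=\lfloor(n+1)^2/4\rfloor>N$. By Theorem~\ref{Tderiv}, there is a polynomial $N$-preserver $f$ on $(a,b)$ such that $f^{(k)}$ is not an $(n-k)$-preserver there.

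Suppose that $f$ extends to an $n$-preserver on $(0,b)$. As $n\geqslant2$, the extension is continuous. Mollify it as in the proof of Theorem~\ref{Tthree}, with $\chi_\varepsilon$ supported in $(-\varepsilon,0)$. This gives smooth $n$-preservers $f_\varepsilon$ on $(0,b)$. By Theorem~\ref{TBG}, each $f_\varepsilon^{(k)}$ is an $(n-k)$-preserver. These functions converge to $f^{(k)}$ on $(a,b)$, a contradiction.
\end{proof}

\section*{List of notation and symbols}

\begin{itemize}
\item $\bp_N(I)$: the positive semidefinite $N\times N$ matrices with entries in $I$.
\item $f[A]$: the matrix $(f(a_{ij}))$.
\item $\E=x\,d/dx$, $\ \ell=\E f/f$, and $H_n(f;x)=(\E^{i+j}f(x))_{i,j=0}^{n-1}$.
\item $B_f(u,v)$: the $4\times4$ matrix in condition (B).
\item $\xi[f]$: the distribution $\xi$ applied in both variables of $f(\ip\bx\by)$.
\item $P_\xi$, $q_\gamma$: the polynomials attached to $\xi$ in \eqref{EP}.
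\item $(z)_i$: the falling factorial $z(z-1)\cdots(z-i+1)$.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BGKP} A.~Belton, D.~Guillot, A.~Khare and M.~Putinar, Matrix positivity preservers in fixed dimension. I, \emph{Adv. Math.} 298 (2016), 325--368.

\bibitem{BG} L.~Bouthat and D.~Guillot, A finite-order characterization of entrywise positivity preservers, preprint (2026), arXiv:2608.15904.

\bibitem{Donoghue} W.~F.~Donoghue, Jr., \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{FH} C.~H.~FitzGerald and R.~A.~Horn, On fractional Hadamard powers of positive definite matrices, \emph{J. Math. Anal. Appl.} 61 (1977), 633--642.

\bibitem{Heinavaara} O.~Hein\"avaara, Local characterizations for the matrix monotonicity and convexity of fixed order, \emph{Proc. Amer. Math. Soc.} 146 (2018), 3791--3799.

\bibitem{Hiai} F.~Hiai, Monotonicity for entrywise functions of matrices, \emph{Linear Algebra Appl.} 431 (2009), 1125--1146.

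\bibitem{Horn} R.~A.~Horn, The theory of infinitely divisible matrices and kernels, \emph{Trans. Amer. Math. Soc.} 136 (1969), 269--286.

\bibitem{IK} A.~Iarrobino and V.~Kanev, \emph{Power Sums, Gorenstein Algebras, and Determinantal Loci}, Lecture Notes in Math. 1721, Springer, 1999.

\bibitem{Karlin} S.~Karlin, \emph{Total Positivity, Vol. I}, Stanford University Press, 1968.

\bibitem{Kergin} P.~Kergin, A natural interpolation of $C^K$ functions, \emph{J. Approx. Theory} 29 (1980), 278--293.

\bibitem{Khare} A.~Khare, \emph{Matrix Analysis and Entrywise Positivity Preservers}, London Math. Soc. Lecture Note Ser. 471, Cambridge University Press, 2022.

\bibitem{KT} A.~Khare and T.~Tao, On the sign patterns of entrywise positivity preservers in fixed dimension, \emph{Amer. J. Math.} 143 (2021), 1863--1929.

\bibitem{MM} C.~A.~Micchelli and P.~Milman, A formula for Kergin interpolation in $\R^k$, \emph{J. Approx. Theory} 29 (1980), 294--296.

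\bibitem{Rudin} W.~Rudin, Positive definite sequences and absolutely monotonic functions, \emph{Duke Math. J.} 26 (1959), 617--622.

\bibitem{Schoenberg} I.~J.~Schoenberg, Positive definite functions on spheres, \emph{Duke Math. J.} 9 (1942), 96--108.

\bibitem{Vasudeva} H.~Vasudeva, Positive definite matrices and absolutely monotonic functions, \emph{Indian J. Pure Appl. Math.} 10 (1979), 854--858.

\end{thebibliography}

\end{document}
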